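\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that expanders contain cycles of all lengths modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be the least prime factor of an integer $k>1$. Martinsson and Steiner showed that if $\alpha>\frac{1}{p-1}$, then the cycle lengths of any sufficiently large $\alpha$-expander cover all residue classes modulo $k$. We give a short proof of their theorem, whose only outside ingredient is Menger's theorem. All the required cycles are found in a single path with $2k-1$ ears attached to it.

The proof needs only $O_\alpha(k^3)$ vertices, whereas the original one needs $\Omega(k^k)$. This answers a question of Martinsson and Steiner.
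\end{abstract}

\maketitle

\section{Introduction}

Which graphs must contain a cycle whose length lies in a prescribed residue class? The classical answers are in terms of density. Bollob\'as~\cite{bollobas} showed that for odd $k$, a large enough average degree forces cycles of every length modulo $k$, and Sudakov and Verstra\"ete~\cite{sudakov} later pinned down the necessary degree up to a constant factor. In sparse graphs, connectivity can take over the role of density. For example, Lyngsie and Merker~\cite{lyngsie} reached the same conclusion for large $3$-connected cubic graphs. This note concerns graphs that are well connected in the following sense.

\begin{definition}[cf.~\cite{krivel}]
For $\alpha>0$, a graph $G$ on $n$ vertices is an \emph{$\alpha$-expander} if each set $U\subseteq V(G)$ with $|U|\le \frac n2$ has at least $\alpha|U|$ neighbors outside $U$.
\end{definition}

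Friedman and Krivelevich~\cite{friedman} proved that the cycle lengths of an $\alpha$-expander have bounded gaps over a range extending from order $\ln n$ to order $n$, and they asked which residues modulo $k$ must occur. Alon and Krivelevich~\cite{alon} settled the residue $0$ by means of complete minors; with a refinement due to M\'esz\'aros and Steiner~\cite{meszaros}, their argument requires $O_\alpha(k^2)$ vertices. Austrin and Risse~\cite[Section~6.2]{austrin} also outlined partial progress on the question. Martinsson and Steiner~\cite{ms} then showed that all residues occur in large $\alpha$-expanders once $\alpha>\frac1{p-1}$, where $p$ is the least prime factor of $k$, and that this condition is tight up to an absolute constant factor.

Our purpose is to give a simpler proof of their theorem. We obtain it in the following form, in which only the explicit bound on the number of vertices is new.

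\begin{theorem}[cf.~\cite{ms}]\label{thm:main}
Let $p$ be the least prime factor of an integer $k>1$, let $\alpha>\frac{1}{p-1}$, and put
\[
\varepsilon:=\frac12\left(\frac{\alpha}{1+\alpha}-\frac1p\right)>0.
\]
If $G$ is an $\alpha$-expander on $n\ge 10^5k^3/\varepsilon^{6}$ vertices, then for every integer $r$ there is a cycle in $G$ whose length is congruent to $r$ modulo $k$.
\end{theorem}

As $\varepsilon$ increases with $p$, it is bounded below by a positive function of $\alpha$ alone, so the bound is $O_\alpha(k^3)$. Martinsson and Steiner note that their argument needs $\Omega(k^k)$ vertices, and ask whether a more moderate number suffices~\cite[Section~4]{ms}. Theorem~\ref{thm:main} shows that it does.

The proof in~\cite{ms} sets aside a reservoir and builds a chain of cycles of exponentially increasing lengths. At each step it restores expansion after deleting the used vertices, applies the bounded gaps theorem of~\cite{friedman} to find the next cycle, and reaches that cycle using a bound on the diameter. We need none of these steps. Instead, we fix one long path $P$. A single extremal choice yields a set $S$, containing more than a $\frac1p$-fraction of the vertices of $P$, whose large subsets are joined to each other by many disjoint paths running outside $P$. After this, expansion plays no further role. Many pairs in $S$ are at distance less than $p$ along $P$, and such a distance is coprime to $k$. This lets us attach ears to $P$ greedily, gaining a residue with every two ears.

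Several of the ideas come from earlier work. From~\cite{ms} we keep the plan of arranging two-way choices in series, each selected so as to enlarge the set of attainable residues. Related structures appear in~\cite{austrin}, as adjusters in~\cite{liu}, and as necklaces in~\cite{lyngsie}, where paths of length coprime to $k$ are also exploited. The construction of $S$ is a weighted variant of the extremal separator argument that produces externally connected sets in graph minor theory, see~\cite{djgt}. Extracting short paths from Menger's theorem by counting vertices is a standard device, used for instance in~\cite{friedman}.

\medskip

\textbf{Structure of the paper.} Section~\ref{sec:not} fixes notation, Section~\ref{sec:proofs} contains the complete proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conc} records two questions.

\section{Notation}\label{sec:not}

Graphs are finite and simple. For $X\subseteq V(G)$, the graph $G-X$ arises from $G$ by deleting $X$, and $N(X)$ is the set of vertices outside $X$ that have a neighbor in $X$. We identify a component of a graph with its vertex set. The number of edges of a path or cycle $Q$ is $\ell(Q)$. For a subset $M$ of the cyclic group $\mathbb{Z}_k$ and an integer $z$, we write $M+z$ for the translate of $M$ by $z$.

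For disjoint vertex sets $A$ and $B$, an \emph{$A$--$B$ path} has one end in $A$, the other in $B$, and no internal vertex in $A\cup B$. Menger's theorem~\cite[Theorem~3.3.1]{diestel} states that the largest number of vertex-disjoint $A$--$B$ paths equals the smallest size of a vertex set meeting all $A$--$B$ paths.

\section{Proofs}\label{sec:proofs}

Throughout this section, $G$ is an $\alpha$-expander on $n$ vertices and $\gamma:=\frac{\alpha}{1+\alpha}$. Note that $\gamma<\min\{\alpha,1\}$. We begin with two standard facts (cf.~\cite{friedman,krivel}), which we prove for completeness.

\begin{lemma}\label{lem:giant}
If $X\subseteq V(G)$ and $|X|<\frac{\gamma n}{4}$, then $G-X$ has a component $H(X)$ with more than $\frac n2$ vertices, and $|X|\ge\gamma\,(n-|H(X)|)$.
\end{lemma}

\begin{proof}
Any union $U$ of components of $G-X$ has $N(U)\subseteq X$. By expansion,
\begin{equation}\label{eq:small}
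|U|\le \frac n2\quad\text{implies}\quad |U|\le\frac{|X|}{\alpha}<\frac n4.
\end{equation}
Take a maximal such union $U$ with $|U|\le\frac n2$, possibly empty. As $|U|+|X|<n$, there is a further component $H$, and $|U|+|H|>\frac n2$ by maximality. Hence $|H|>\frac n4$, and so $|H|>\frac n2$ by~\eqref{eq:small}. Applying~\eqref{eq:small} to the union of all other components gives $n-|H|\le |X|+\frac{|X|}{\alpha}=\frac{|X|}{\gamma}$.
\end{proof}

Any two sets of more than $\frac n2$ vertices intersect. Therefore $H(X)$ is unique, and $H(Y)\subseteq H(X)$ whenever $X\subseteq Y$ and $|Y|<\frac{\gamma n}4$.

\begin{lemma}\label{lem:path}
For every positive integer $L\le\frac{\gamma n}{4}$, there is a path on $L$ vertices in $G$.
\end{lemma}

\begin{proof}
We choose the vertices $v_1,\dots,v_L$ in turn so that $v_i\in H_{i-1}$, where $H_j:=H(\{v_1,\dots,v_j\})$. Start with any $v_1\in H(\emptyset)$, and suppose that $v_1,\dots,v_i$ have been chosen for some $i<L$. Since $H_i\subseteq H_{i-1}$, the set $H_i$ is one of the components left when $v_i$ is deleted from the connected set $H_{i-1}$. It therefore contains a neighbor of $v_i$, which we take as $v_{i+1}$.
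\end{proof}

The next lemma is the key step. It says that nearly a $\gamma$-fraction of any small set $X$ is well connected through the rest of the graph.

\begin{lemma}\label{lem:linked}
Let $0<\varepsilon\le 1$, and let $X\subseteq V(G)$ with $|X|\le\frac{\gamma n}{8}$. Then there is a set $S\subseteq X$ with $|S|\ge(\gamma-\varepsilon)|X|$ such that any two disjoint sets $A,B\subseteq S$ are joined by at least $\varepsilon\min\{|A|,|B|\}$ vertex-disjoint paths with no internal vertex in $X$.
\end{lemma}

\begin{proof}
Call a set $T\subseteq V(G)$ \emph{admissible} if $|T|<\frac{\gamma n}{4}$ and $H(T)\cap X=\emptyset$. For example, $X$ is admissible. Choose an admissible set $T$ of least weight
\[
w(T):=\varepsilon|T\cap X|+|T\setminus X|,
\]
and put $S:=T\cap X$. From $w(T)\le w(X)=\varepsilon|X|$ we get $|T|\le|X|$ and $|T\setminus X|\le\varepsilon|X|$. Lemma~\ref{lem:giant} gives $|T|\ge\gamma(n-|H(T)|)\ge\gamma|X|$. Hence $|S|\ge(\gamma-\varepsilon)|X|$.

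Let $A,B\subseteq S$ be disjoint, and let $Z$ be any set of fewer than $\varepsilon\min\{|A|,|B|\}$ vertices. Since $|T\cup Z|<2|X|\le\frac{\gamma n}4$, the component $H:=H(T\cup Z)$ exists. It lies inside $H(T)$, so it avoids $X$. Suppose that $H$ has no neighbor in $A\setminus Z$. Then $H$ is also a component of $G-T'$, where $T':=(T\setminus A)\cup Z$. Thus $T'$ is admissible, and
\[
w(T')\le w(T)-\varepsilon|A|+|Z|<w(T),
\]
a contradiction. So $H$ has a neighbor in $A\setminus Z$, and by symmetry one in $B\setminus Z$. This gives an $A$--$B$ path that avoids $Z$ and has its interior in $H$, hence outside $X$. The lemma now follows from Menger's theorem, applied in $G-(X\setminus(A\cup B))$.
\end{proof}

To prove the theorem, we apply Lemma~\ref{lem:linked} to a long path.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expansion of a set of $\lfloor \frac n2\rfloor$ vertices shows that $(1+\alpha)\frac{n-1}{2}\le n$. For $p=2$ this would give $n\le\frac{\alpha+1}{\alpha-1}=\frac1{4\varepsilon}$, contrary to our assumption. So $k$ is odd. Put
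\[
s:=\left\lceil\frac{3\sqrt{kn}}{\varepsilon}\right\rceil\qquad\text{and}\qquad L:=\left\lceil\frac{8ks}{\varepsilon}\right\rceil .
\]
The lower bound on $n$ gives $L\le 33k\sqrt{kn}/\varepsilon^2\le\frac{\varepsilon n}{8}\le\frac{\gamma n}{8}$. By Lemma~\ref{lem:path}, there is a path $P$ on $L$ vertices in $G$. We name its vertices $1,2,\dots,L$ in order. Let $S$ be the set provided by Lemma~\ref{lem:linked} for $X=V(P)$, so that $|S|\ge(\gamma-\varepsilon)L=(\frac1p+\varepsilon)L$.

An \emph{ear} is a path in $G$ that has both ends and no other vertex on $P$. It is \emph{short} if it has at most $\sqrt{n/k}$ vertices.

\medskip

\textbf{Claim~1.} Let $A,B\subseteq S$ be disjoint sets of size at least $s$. Given fewer than $2k$ short ears, there is a short ear from $A$ to $B$ that is vertex-disjoint from all of them.

\begin{proof}[Proof of Claim~1]
There are at least $\varepsilon s\ge3\sqrt{kn}$ vertex-disjoint ears from $A$ to $B$. Since $G$ has $n$ vertices, fewer than $\sqrt{kn}$ of them fail to be short. Fewer than $2k\sqrt{n/k}=2\sqrt{kn}$ of them meet one of the given ears. Any remaining ear will do.
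\end{proof}

Call two vertices $b<b'$ of $S$ a \emph{close pair} if $b'-b<p$. The $|S|-1$ gaps between consecutive elements of $S$ sum to less than $L$, so fewer than $\frac Lp$ of them have size $p$ or more. Hence more than $\varepsilon L-1$ of the gaps, and thus at least $8ks$, give close pairs. Keeping every second one of these pairs leaves $4ks$ disjoint close pairs, lying one after another on $P$. Grouping them, we obtain $4k-2$ subsets of $S$,
\[
D_0<A_1<B_1<C_1<D_1<\dots<A_{k-1}<B_{k-1}<C_{k-1}<D_{k-1}<A_k,
\]
each a union of $s$ disjoint close pairs. Here $A<B$ means that all of $A$ precedes all of $B$ on $P$.

We now attach $k-1$ pairs of crossing ears, as shown in Figure~\ref{fig:cross}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[very thick] (-1.5,0)--(4,0);
\draw[thick,dotted] (4,0)--(6,0);
\draw[very thick] (6,0)--(7.5,0) node[right] {$P$};
\draw[thick] (0,0) to[bend left=45] node[above] {$Q_i$} (4,0);
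\draw[thick] (2,0) to[bend right=45] node[below] {$R_i$} (6,0);
\foreach \x in {0,2,4,6} \fill (\x,0) circle (2.5pt);
\node[below] at (0,-0.05) {$a_i$};
\node[above] at (2,0.05) {$b_i$};
\node[below] at (4,-0.05) {$c_i$};
\node[above] at (6,0.05) {$d_i$};
\end{tikzpicture}
\caption{From $a_i$ one can reach $b_i$ directly along $P$, or via $Q_i$ and then backwards along $P$. Both routes continue through $R_i$ to $d_i$.}\label{fig:cross}
\end{figure}

\textbf{Claim~2.} There are pairwise vertex-disjoint short ears $Q_1,R_1,\dots,Q_{k-1},R_{k-1}$, where $Q_i$ joins some $a_i\in A_i$ to some $c_i\in C_i$ and $R_i$ joins some $b_i\in B_i$ to some $d_i\in D_i$, such that the subset sums of the numbers
\[
z_i:=\ell(Q_i)+(c_i-b_i)-(b_i-a_i),\qquad 1\le i\le k-1,
\]
cover all residues modulo $k$.

\begin{proof}[Proof of Claim~2]
We choose the ears in order, ensuring that the subset sums of $z_1,\dots,z_i$ cover at least $i+1$ residues. For $i=0$, the empty sum does this. Let $1\le i\le k-1$, and let $M\subseteq\mathbb{Z}_k$ consist of exactly $i$ residues covered by subset sums of $z_1,\dots,z_{i-1}$.

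Use Claim~1 to choose a short ear $Q_i$ from $A_i$ to $C_i$ that avoids all earlier ears. This determines $a_i$ and $c_i$. For $b\in B_i$ put $z(b):=\ell(Q_i)+a_i+c_i-2b$, and call $b$ \emph{good} if $M+z(b)\ne M$. Every close pair $b<b'$ in $B_i$ contains a good vertex. Indeed, otherwise $M$ would be invariant under translation by $z(b)-z(b')=2(b'-b)$. This number generates $\mathbb{Z}_k$, because $k$ is odd and $0<b'-b<p$. So $M$ would be empty or all of $\mathbb{Z}_k$, whereas $0<|M|<k$.

Thus $B_i$ has at least $s$ good vertices, and Claim~1 provides a short ear $R_i$ from a good vertex $b_i$ to $D_i$ that avoids all ears chosen so far. As $z_i=z(b_i)$, the set $M\cup(M+z_i)$ has at least $i+1$ elements, and all of them are covered by subset sums of $z_1,\dots,z_i$.
\end{proof}

By Claim~1 once more, there is an ear $Q$ from some $a_k\in A_k$ to some $d_0\in D_0$ that avoids the $2k-2$ ears of Claim~2. Given $J\subseteq\{1,\dots,k-1\}$, we define a closed walk $W_J$. Start at $d_0$ and follow $P$ to $a_1$. Then, for $i=1,\dots,k-1$ in turn:
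\begin{itemize}
\item if $i\notin J$, follow $P$ from $a_i$ to $b_i$; if $i\in J$, take $Q_i$ to $c_i$ and follow $P$ backwards to $b_i$;
\item take $R_i$ from $b_i$ to $d_i$, and follow $P$ to $a_{i+1}$.
\end{itemize}
Finally, return from $a_k$ to $d_0$ along $Q$. The ears are pairwise disjoint and meet $P$ only in their ends, which satisfy $d_{i-1}<a_i<b_i<c_i<d_i<a_{i+1}$. Hence $W_J$ is a cycle. Its length is
\[
\ell(W_J)=\ell(W_\emptyset)+\sum_{i\in J}z_i,
\]
and by Claim~2 this takes every value modulo $k$ as $J$ varies.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have seen that one long path and one minimum-weight separator suffice to produce cycles of every length modulo $k$ in an expander. The argument leaves two questions untouched.

\begin{itemize}
\item For fixed $\alpha$, how many vertices are really needed in Theorem~\ref{thm:main}? We have not tried to optimize the bound $O_\alpha(k^3)$, and for the residue $0$ the bound $O_\alpha(k^2)$ is available~\cite{alon,meszaros}.
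\item Martinsson and Steiner~\cite{ms} also ask whether, for odd $k$, the lower bound on $\alpha$ can be dropped when $G$ is $3$-connected. Our three lemmas hold for every $\alpha>0$, and for odd $k$ the condition $\alpha>\frac1{p-1}$ serves only to supply close pairs. Can $3$-connectivity provide a substitute for them?
\end{itemize}

\end{document}
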